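\documentclass[a4paper,reqno]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hnk}{H_{n,k}}
\newcommand{\chiv}{\chi_v}
\newcommand{\trans}{{\sf T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Cores via Vector Colorings: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Godsil, Roberson, Rooney, \v{S}\'amal and Varvitsiotis proved that a connected
graph is a core if its optimal vector colorings are all locally injective. They
used this to obtain three new families of cores: the Hamming distance graphs
$\hnk$ for even $k\in[n/2+1,n-1]$, the uniquely vector colorable 2-walk-regular
graphs that are neither bipartite nor complete multipartite, and the
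non-bipartite Taylor graphs. We give short, self-contained proofs of the
criterion and of all three applications. The hardest step is to find the least
eigenspace of $\hnk$. We do this by an induction that removes a random pair of
coordinates, and which uses no theory of Krawtchouk polynomials. We also recover
the divisibility condition for homomorphisms $\hnk\to H_{n',k'}$ with
$n/k=n'/k'$, and we list all such homomorphisms.
\end{abstract}

\section{Introduction}\label{sec:intro}

A map $\varphi:V(G)\to V(H)$ that sends edges to edges is a
\emph{homomorphism}, and $G\to H$ means that one exists. When $H=G$ it is an
\emph{endomorphism}. A finite graph whose only endomorphisms are its
automorphisms is a \emph{core}.

Vector colorings, which go back to Karger, Motwani and Sudan~\cite{KMS}, give a
geometric way to recognize cores. For real $t\ge2$, a \emph{vector
$t$-coloring} of $G$ places a unit vector $p_u$ of some Euclidean space at each
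vertex $u$, subject to
\begin{equation}\label{eq:vc}
\ip{p_u}{p_v}\le-\frac1{t-1}\qquad\text{for all }u\sim v .
\end{equation}
The least feasible $t$ is the \emph{vector chromatic number} $\chiv(G)$, and the
colorings attaining it are \emph{optimal}. Requiring equality in~\eqref{eq:vc}
defines \emph{strict} and \emph{optimal strict} vector colorings. If all optimal
vector colorings have the same Gram matrix, then $G$ is \emph{uniquely vector
colorable} (UVC).

Composing an optimal vector coloring with an endomorphism gives another optimal
vector coloring. Godsil et al.~\cite{GRRSV} built on this observation to give a
sufficient condition for being a core, and they derived three new families of
cores from it. We take the condition together with these applications as their
main theorem, and we reprove every part under the original hypotheses.

The proofs in~\cite{GRRSV} depend on three outside results: Ne\v{s}et\v{r}il's
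theorem on locally injective endomorphisms~\cite{N71}, a characterization of
1-walk-regular UVC graphs from~\cite{UVC1}, and an inequality of Engstr\"om,
F\"arnqvist, Jonsson and Thapper~\cite{EFJT}. The inequality is needed together
with its cases of equality, for which~\cite{GRRSV} only indicates how to modify
the original induction. We assume none of these results. Our only background is
linear algebra, the orthogonality of characters, and the fact that distance
regular graphs are 1-walk-regular.

\subsection{Summary of results and paper organization}

\paragraph{Graph endomorphisms.}
Section~\ref{sec:criterion} proves the sufficient condition
\cite[Theorem~3.3]{GRRSV} by looking at the periodic points of an endomorphism.
This is a variant of the folklore argument that a proper retraction identifies
two vertices at distance two (see~\cite{GR11,GGG}). It does without the
retraction, but the folklore proof is about as short, and we claim no real gain
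over it. The substantial simplifications are in the applications.

The main one is in Section~\ref{sec:hamming}, where we show that $\hnk$ is UVC
and a core for even $k\in[n/2+1,n-1]$
\cite[Theorem~3.8 and Corollary~3.9]{GRRSV}. The difficulty lies in an
inequality for Krawtchouk polynomials, proved in~\cite{EFJT} and by Dumer and
Kapralova~\cite{DK}. The shortest earlier proof we know is due to Brouwer,
Cioab\u{a}, Ihringer and McGinnis~\cite{BCIM}. It runs an induction on Pascal's
rule, settles a boundary case by a second induction on the three-term
recurrence, and does not state the cases of equality.
Lemma~\ref{lem:parity} gets the inequality and the required cases of equality
from a single induction. Sampling a set of fixed size through random pairs is a
familiar device (see, e.g.,~\cite{ABSS}), but we have not seen it used for this
inequality. Uniqueness of the vector coloring then follows by expanding a
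square.

Section~\ref{sec:2walk} treats 2-walk-regular graphs
\cite[Theorem~3.12]{GRRSV}. We keep the original reduction to vertices at
distance two, and replace the structural lemma on distance 2-graphs by an
argument about one triangle. That argument is close in spirit to Olariu's
description of paw-free graphs~\cite{Olariu}.

Section~\ref{sec:taylor} treats Taylor graphs \cite[Theorem~3.14]{GRRSV}. One
sum over two closed neighborhoods determines the whole Gram matrix of every
optimal vector coloring. The sum appears in~\cite{GRRSV} as one step in the
study of the canonical coloring. Applying it to an arbitrary optimal coloring
makes the remaining steps unnecessary. Ge, Knauer and Koolen~\cite{GKK} recently
recovered the core property from a more general theorem on antipodal distance
regular graphs, by a longer argument with cosine sequences.

\paragraph{Homomorphisms between graphs with $\chiv(G)=\chiv(H)$.}
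Section~\ref{sec:homs} determines all homomorphisms $\hnk\to H_{n',k'}$ with
$n/k=n'/k'$ and $k<n<2k-1$. This contains \cite[Theorem~4.4]{GRRSV}. We do not
revisit the computations in~\cite{GRRSV}, or its results on Kneser and
$q$-Kneser graphs, which are deduced there from~\cite{UVC1}.

\section{Preliminaries}

\subsection{Basic definitions and notation}

Graphs are finite and simple, and $[n]=\{1,\dots,n\}$. We write $N(u)$ and
$N[u]$ for the open and closed neighborhoods of $u$. A map on $V(G)$ is
\emph{locally injective} if it is injective on every $N(u)$. The
\emph{coordinate functions} of a map $q:V(G)\to\R^d$ are the $d$ real functions
$u\mapsto q_u(j)$.

A graph with adjacency matrix $A$ is \emph{$j$-walk-regular} if, for each
$\ell\ge0$, the entry $(A^\ell)_{uv}$ depends only on $\dist(u,v)$ whenever
$\dist(u,v)\le j$. Such a graph is regular, as one sees from the diagonal
of~$A^2$.

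\subsection{Regular and 1-walk-regular graphs}

The two lemmas below are standard; compare~\cite{UVC1}. The first is the
equality case of Hoffman's eigenvalue argument. In both, $G$ is regular of degree
$r\ge1$, with adjacency matrix $A$ and least eigenvalue $\tau\in[-r,0)$.

\begin{lemma}\label{lem:hoffman}
Suppose that there are unit vectors $p_u$ with $\ip{p_u}{p_v}=\tau/r$ for all
$u\sim v$. Then $p$ is an optimal vector coloring. Moreover, every optimal
vector coloring $q$ satisfies $\ip{q_u}{q_v}=\tau/r$ for all $u\sim v$, and its
coordinate functions lie in the $\tau$-eigenspace of $A$.
\end{lemma}

\begin{proof}
Let $q$ be optimal, with coordinate functions $f_1,\dots,f_d$. Comparison with
$p$ gives $\ip{q_u}{q_v}\le\tau/r$ on every edge. As $A-\tau I$ is positive
semidefinite,
\[
0\le\sum_{j=1}^d f_j^\trans(A-\tau I)f_j
=\sum_u\sum_{v\sim u}\Bigl(\ip{q_u}{q_v}-\frac\tau r\Bigr)\le0 .
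\]
So every term of both sums is zero. This gives the two claims about $q$, and
shows that $p$ is optimal as well.
\end{proof}

\begin{lemma}\label{lem:canonical}
If $G$ is 1-walk-regular, then vectors $p_u$ as in Lemma~\ref{lem:hoffman}
exist. If $G$ is 2-walk-regular, they can be chosen so that $\ip{p_u}{p_v}$ is
constant on pairs at distance two.
\end{lemma}

\begin{proof}
The orthogonal projection $E$ onto the $\tau$-eigenspace is a polynomial in $A$.
It therefore has a constant entry $e_0>0$ on the diagonal and a constant entry
$e_1$ on edges. In the 2-walk-regular case it is also constant on pairs at
distance two. The diagonal of $AE=\tau E$ gives $re_1=\tau e_0$. Take vectors
with Gram matrix $E/e_0$.
\end{proof}

\section{Graph cores}

\subsection{A sufficient condition for a graph to be a core}\label{sec:criterion}

If all optimal vector colorings of a graph are injective, then so are all its
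endomorphisms, and the graph is a core. For connected graphs, local injectivity
is enough.

\begin{theorem}\label{thm:criterion}
A connected graph $G$ is a core if all its optimal vector colorings are locally
injective, or if all its optimal strict vector colorings are. In particular, a
connected UVC graph with a locally injective optimal vector coloring is a core.
\end{theorem}

\begin{proof}
Let $\rho$ be an endomorphism and $p$ an optimal (strict) vector coloring. Each
$p\circ\rho^j$ is another one, so each $\rho^j$ is locally injective. Call $u$
\emph{periodic} if $\rho^j(u)=u$ for some $j\ge1$. In that case $\rho^j$ maps
the finite set $N(u)$ injectively into itself and so permutes it. Hence the
neighbors of a periodic vertex are periodic. Some vertex is periodic because $G$
is finite, and then all are because $G$ is connected. Thus $\rho$ is a bijective
endomorphism of a finite graph, that is, an automorphism.

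The last assertion holds because the Gram matrix determines which vertices
receive equal vectors.
\end{proof}

\subsection{Hamming graphs are cores}\label{sec:hamming}

We write binary strings multiplicatively. For even $k$ with $0<k<n$, the graph
$\hnk$ has vertex set
\[
V=\{x\in\{\pm1\}^n: x_1x_2\cdots x_n=1\},
\]
and $x\sim y$ when $x$ and $y$ differ in exactly $k$ coordinates. Its
eigenvalues are governed by the parity of the intersection of a fixed set with
a random set.

\begin{lemma}\label{lem:parity}
Let $n=2m+s$, where $m\ge0$ and $s\ge2$ are integers. For a nonempty proper
subset $a$ of $[n]$, let $\beta(a)$ be the mean of $(-1)^{|a\cap S|}$ over all
$m$-subsets $S$ of $[n]$. Then
\[
|\beta(a)|\le\frac sn ,
\]
and the inequality is strict if $m\ge1$ and $2\le|a|\le n-2$.
\end{lemma}

\begin{proof}
Fix $s$ and use induction on $m$. For $m=0$ both sides equal $1$, so let
$m\ge1$. Complementing $a$ multiplies $\beta(a)$ by $(-1)^m$, so we may assume
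that $|a|\le n/2$. If $|a|=1$, then $\beta(a)=1-2m/n=s/n$. If $|a|=2$, then
\[
\beta(a)=1-\frac{4m(n-m)}{n(n-1)}=\frac{s^2-n}{n(n-1)},
\]
and $|s^2-n|<s(n-1)$ because $2\le s<n$.

Now let $|a|\ge3$, so that $n\ge6$. Generate $S$ by choosing a uniformly random
pair $\{i,j\}$, then a uniformly random $(m-1)$-subset of the other $n-2$
points, and then adding $i$ or $j$ according to a fair coin. By symmetry $S$ is
uniform. Condition on the pair.
\begin{itemize}
\item If exactly one of $i,j$ lies in $a$, the coin makes the conditional mean
zero. This happens for $|a|(n-|a|)\ge3(n-3)>n-1$ of the $\binom n2$ pairs, and
so with probability greater than $2/n$.
\item Otherwise the coin has no effect on the parity. Since $a\setminus\{i,j\}$
is a nonempty proper subset of the other $n-2=2(m-1)+s$ points, by induction the
conditional mean is at most $s/(n-2)$ in absolute value.
\end{itemize}
Therefore
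\[
|\beta(a)|<\Bigl(1-\frac2n\Bigr)\frac{s}{n-2}=\frac sn .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:hamming}
Let $k\in[n/2+1,n-1]$ be even. Then $x\mapsto x/\sqrt n$ is an optimal vector
coloring of $\hnk$, and every optimal vector coloring has the form
$q_x=\sum_ix_iv_i$ with pairwise orthogonal vectors $v_1,\dots,v_n$ of length
$1/\sqrt n$. In particular, $\hnk$ is UVC and is a core.
\end{theorem}

\begin{proof}
Put $m=n-k\ge1$ and $s=2k-n\ge2$, so that $n=2m+s$. Since $k=m+s$ is even, we
have $k\ge4$ and $n\ge5$.

The characters of the group $V$ are the monomials $x^a=\prod_{i\in a}x_i$ with
$|a|\le n/2$. Two of these agree on $V$ only when the sets are equal or
complementary, and the distinct ones form an orthogonal basis of $\R^V$. The
neighbors of $x$ arise from $-x$ by negating $m$ coordinates, so for
$a\neq\emptyset$ the mean of $y^a$ over the neighbors $y$ of $x$ is
$(-1)^{|a|}\beta(a)\,x^a$. Thus the characters are eigenvectors of $A/r$, where
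$r=\binom nk$. The eigenvalue is $1$ for $a=\emptyset$ and $-s/n$ for $|a|=1$.
By Lemma~\ref{lem:parity} it exceeds $-s/n$ in every other case. Hence
$\tau/r=-s/n$, and the $\tau$-eigenspace is spanned by $x_1,\dots,x_n$.

Adjacent vertices have $\ip xy=n-2k=-s$, so Lemma~\ref{lem:hoffman} applies to
$p_x=x/\sqrt n$. It shows that $p$ is optimal, and that any optimal $q$ can be
written as $q_x=\sum_ix_iv_i$ for some vectors $v_i$. Then
\begin{equation}\label{eq:square}
1=\|q_x\|^2=\sum_i\|v_i\|^2+2\sum_{i<j}\ip{v_i}{v_j}\,x_ix_j
\qquad\text{for all }x\in V.
\end{equation}
As $n\ge5$, the characters $1$ and $x_ix_j$ $(i<j)$ are distinct. So the $v_i$
are pairwise orthogonal and $\sum_i\|v_i\|^2=1$. If $x$ and $y$ differ on the
$k$-set $K$, Lemma~\ref{lem:hoffman} now gives
\[
-\frac sn=\ip{q_x}{q_y}=1-2\sum_{i\in K}\|v_i\|^2 .
\]
This holds for every $k$-set $K$, and $0<k<n$. Exchanging one element of $K$
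shows that the numbers $\|v_i\|^2$ are all equal, and hence equal to $1/n$.

It follows that $\ip{q_x}{q_y}=\ip xy/n$ for all $x,y\in V$. So $\hnk$ is UVC.
Its optimal vector colorings are injective, so it is a core.
\end{proof}

\subsection{2-walk-regular graphs}\label{sec:2walk}

\begin{theorem}\label{thm:2walk}
A 2-walk-regular UVC graph is a core, or bipartite, or complete multipartite.
\end{theorem}

\begin{proof}
Let $G$ be such a graph, and assume that it has an edge and is not a core. Let
$p$ be the optimal vector coloring from Lemma~\ref{lem:canonical}. The graph is
connected, since otherwise an orthogonal map applied to the vectors of one
component would change the Gram matrix. By Theorem~\ref{thm:criterion}, $p$
agrees on two distinct vertices with a common neighbor. Adjacent vertices get
different vectors, so these two are at distance two. Since $\ip{p_u}{p_v}$ is
constant on such pairs,
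\begin{equation}\label{eq:two}
p_u=p_v\qquad\text{whenever }\dist(u,v)=2 .
\end{equation}

If $G$ has no triangle, then by~\eqref{eq:two} two vectors alternate along any
walk. So there is no closed walk of odd length, and $G$ is bipartite.

Otherwise every edge lies in a triangle, because $A^2$ is constant on edges.
Suppose that $u,v,w,z$ is a shortest path of length three, and let $y$ be a
common neighbor of $v$ and $w$. Then $y\notin\{u,z\}$, and $y$ is not adjacent
to both $u$ and $z$. By symmetry, say $y\not\sim u$. Now \eqref{eq:two} gives
$p_y=p_u=p_w$, although $y\sim w$. This contradiction shows that $G$ has
diameter at most two. By~\eqref{eq:two}, two vertices are then adjacent exactly
when their vectors differ, so $G$ is complete multipartite.
\end{proof}

\subsection{Taylor graphs}\label{sec:taylor}

A \emph{Taylor graph} is a distance regular graph with intersection array
$\{r,\mu,1;1,\mu,r\}$. The numbers of vertices at distances $0,1,2,3$ from a
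vertex $u$ are $1,r,r,1$. If $u'$ is the vertex at distance three from $u$, then
$N[u]$ and $N[u']$ are disjoint sets of size $r+1$, so they partition the vertex
set.

\begin{theorem}\label{thm:taylor}
Every Taylor graph is UVC, and every non-bipartite Taylor graph is a core.
\end{theorem}

\begin{proof}
Let $q$ be any optimal vector coloring. By Lemmas~\ref{lem:hoffman}
and~\ref{lem:canonical}, its coordinate functions lie in the $\tau$-eigenspace,
which is orthogonal to the constant functions. Hence
\[
0=\sum_vq_v=\sum_{v\in N[u]}q_v+\sum_{v\in N[u']}q_v=(1+\tau)(q_u+q_{u'}).
\]
The vector $(1,-2,1)$, placed on an induced path, has Rayleigh quotient $-4/3$.
So $\tau\ne-1$, and $q_{u'}=-q_u$. Since every edge has inner product $\tau/r$,
\[
\ip{q_u}{q_v}=1,\quad\frac\tau r,\quad-\frac\tau r,\quad-1
\]
according as $v=u$, $v\sim u$, $v\sim u'$ or $v=u'$. This determines the Gram
matrix, so the graph is UVC. It also shows that $q$ is injective unless
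$\tau=-r$. In that case adjacent vertices receive opposite vectors, and the
graph is bipartite.
\end{proof}

\section{Homomorphisms of graphs with $\chiv(G)=\chiv(H)$}\label{sec:homs}

Equation~\eqref{eq:square} in dimension one says that a linear function with
values $\pm1$ depends on only one coordinate. This is a well-known fact for the
full cube. Here it determines the homomorphisms between Hamming graphs.

\begin{theorem}\label{thm:homs}
Let $k$ and $k'$ be positive even integers, with $k<n<2k-1$ and $n/k=n'/k'$.
The homomorphisms $\hnk\to H_{n',k'}$ are exactly the maps
\[
x\mapsto\bigl(\varepsilon_1x_{\pi(1)},\dots,\varepsilon_{n'}x_{\pi(n')}\bigr),
\]
where $\varepsilon$ is a vertex of $H_{n',k'}$ and $\pi:[n']\to[n]$ takes every
value exactly $n'/n$ times.
\end{theorem}

\begin{proof}
A map of this form sends vertices to vertices and multiplies Hamming distances
by $n'/n=k'/k$, so it is a homomorphism.

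Conversely, let $\varphi$ be a homomorphism. The unit vectors
$\varphi(x)/\sqrt{n'}$ have inner product $1-2k'/n'=1-2k/n$ on edges. By
Theorem~\ref{thm:hamming} they form an optimal vector coloring, and
$\varphi(x)=Cx$ for an $n'\times n$ matrix $C$ whose columns have squared length
$n'/n$. Every row $c$ of $C$ satisfies $(\sum_ic_ix_i)^2=1$ on $V$. Comparing
coefficients as in~\eqref{eq:square} gives $c_ic_j=0$ for $i\ne j$ and
$\sum_ic_i^2=1$. So each row has a single nonzero entry, equal to $\pm1$, and
each column therefore has $n'/n$ nonzero entries. Thus $\varphi$ has the stated
form, with $\varepsilon=\varphi(1,\dots,1)$.
\end{proof}

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:homs}, $\hnk\to H_{n',k'}$ if and only
if $n$ divides $n'$, or equivalently, $k$ divides $k'$.
\end{corollary}

\end{document}
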